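\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\Int}{Int}

\title[Retractive Boolean algebras]{Retractive Boolean Algebras and Subalgebras of Interval Algebras: Rotman's Conjecture Fails in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Boolean algebra is retractive if every nonempty closed subset of its Stone space is a retract. M. Rubin proved that all subalgebras of interval algebras are retractive. He also showed that the converse, conjectured by B. Rotman, fails under Martin's Axiom and in the presence of a Suslin tree. We refute the conjecture in ZFC: there is a retractive Boolean algebra of cardinality $\aleph_1$ which cannot be embedded into an interval algebra.
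\end{abstract}
\maketitle

\section{Introduction}

For a linear order $M$, let $\Int(M)$ be the Boolean algebra of finite unions of half-open intervals of $M$. The algebras isomorphic to some $\Int(M)$ are the \emph{interval algebras}; they are exactly the algebras generated by a chain. Their subalgebras are the \emph{subinterval algebras}. All countable Boolean algebras are interval algebras \cite{MT}, but in general the two classes differ. M. Bekkali and S. Todor\v{c}evi\'c \cite{BeTo} proved that they agree on $\sigma$-centered algebras of size less than $\mathfrak b$. M. Hru\v{s}\'ak, C. A. Mart\'inez-Ranero and U. A. Ramos-Garc\'ia \cite{HMR} showed that this bound is consistently not optimal. They also found, in ZFC, an uncountable algebra all of whose subalgebras are interval algebras.

\medskip

There is a classical property which every interval algebra does pass on to its subalgebras. A Boolean algebra $B$ is \emph{retractive} if, for every proper ideal $I$, the quotient map $B\to B/I$ has a right inverse which is a homomorphism. Dually, every nonempty closed subset of the Stone space of $B$ is a retract. B. Rotman \cite{Ro} conjectured that all subinterval algebras are retractive, and that there are no other retractive algebras. The first half was proved by M. Rubin.

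\begin{thm}[\cite{Ru}]\label{rubin}
Every subinterval algebra is retractive.
\end{thm}

In the same paper Rubin gave counterexamples to the second half, assuming either Martin's Axiom or the existence of a Suslin tree (see also \cite{DMR}). This leaves the following question, which to our knowledge has remained open.

\begin{ques}\label{question}
Is there, in ZFC, a retractive Boolean algebra which is not a subinterval algebra?
\end{ques}

Our main result is a positive answer, in the least possible cardinality.

\begin{thm}\label{main}
There is a retractive Boolean algebra of cardinality $\aleph_1$ which is not a subinterval algebra.
\end{thm}

Every compact ordered space is a continuous image of a zero-dimensional one. Hence the Stone space of this algebra is not a continuous image of any compact ordered space, although all its nonempty closed subsets are retracts. Compact monotonically normal spaces are such images, by a theorem of M. E. Rudin \cite{Rudin}, so the space is not monotonically normal either.

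\medskip

The proof is a dichotomy, based on a version of boundedness in $\omega^\omega$ in which the bound may vary along a ladder system. Let $\Lambda$ be the set of nonzero countable limit ordinals. For each $\delta\in\Lambda$ fix a strictly increasing cofinal map $\eta_\delta\colon\omega\to\delta$. Throughout, \emph{almost all} means all but finitely many.

\begin{defn}
A set $S\subseteq\Lambda$ is \emph{dominated} if for every family $\langle f_\delta\colon\delta\in S\rangle$ in $\omega^\omega$ there is $g\colon\omega_1^{<\omega}\to\omega$ such that, for every $\delta\in S$,
$$f_\delta(n)\le g(\eta_\delta\res n)\quad\text{for almost all }n.$$
\end{defn}

Theorem \ref{main} follows at once from the next two results. Recall that a superatomic algebra is \emph{thin-tall} if it is uncountable, all Cantor--Bendixson levels of its Stone space are countable, and the $\omega_1$-th derivative is finite.

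\begin{thm}\label{caseone}
If some stationary subset of $\Lambda$ is dominated, then there is a retractive algebra of cardinality $\aleph_1$ which is not a subinterval algebra.
\end{thm}

\begin{thm}\label{casetwo}
If no stationary subset of $\Lambda$ is dominated, then there is a retractive thin-tall algebra of cardinality $\aleph_1$ which is not a subinterval algebra.
\end{thm}

Both alternatives are consistent. If $\mathfrak b>\aleph_1$, then $\Lambda$ is dominated, with $g(\sigma)$ depending only on the length of $\sigma$. On the other hand, $\diamondsuit(S)$ implies that $S$ is not dominated.

\medskip

Several ingredients have a history. Domination is a variant of the weak uniformization properties of ladder systems studied in \cite{BEGPS}, and its failure is a weak relative of the principle $\diamondsuit(\mathfrak b)$ of \cite{MHD}. The use of a stationary set of ladders as a subspace of $\omega_1^\omega$ goes back to A. H. Stone \cite{St}. The proof of Theorem \ref{casetwo} builds a locally compact space with few closed sets by adding limits to sequences, as in \cite{Os}, \cite{JKR} and \cite{To}. The closest algebras that we know of are the thin-tall algebras obtained from $\diamondsuit$ by R. Bonnet and M. Rubin \cite{BoRu}. The point of Theorem \ref{casetwo} is the weakness of its hypothesis, which is exactly the negation of that of Theorem \ref{caseone}.

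\medskip

Section 2 contains the proof of Theorem \ref{caseone}. Theorem \ref{casetwo} occupies the next three sections: Section 3 collects the combinatorial tools, Section 4 constructs the space, and Section 5 finds its closed sets and retracts onto them. Section 6 lists open problems.

\medskip

For background we refer to \cite{Jech} for set theory, to \cite{En} for topology and to \cite{Ko} for Boolean algebras. We shall often use that a map between Boolean spaces is continuous as soon as the preimages of a set of generators of the clopen algebra are clopen.

\section{A retractive algebra from a dominated set.}

In this section we prove Theorem \ref{caseone}. The space will consist of a compact ordered space together with copies of some of its separable closed subsets. Fix a dominated stationary set $S$.

\medskip

Let $\prec$ be a linear order on $\omega_1$ isomorphic to a set of reals, and order $L=\{\eta_\delta\colon\delta\in S\}$ lexicographically with respect to $\prec$. Let $K\subseteq 2^L$ be the Boolean space of all initial segments of $L$. The sets $\{p\in K\colon x\in p\}$, for $x\in L$, form a chain which generates $\Clop(K)$. So the clopen algebras of $K$ and of its nonempty closed subspaces are interval algebras.

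Put $\Sigma=\{x\res n\colon x\in L,\ n\in\omega\}$. For a finite sequence $\sigma$, the set $L_\sigma=\{x\in L\colon\sigma\subseteq x\}$ is convex. For $\sigma\in\Sigma$ let $K_\sigma$ be the closed set of all $p\in K$ such that
\begin{itemize}
\item $p$ contains all points below $L_\sigma$ and no point above $L_\sigma$, and
\item for each $\xi$, the set $L_{\sigma^\frown\xi}$ is contained in $p$ or disjoint from $p$.
\end{itemize}
Then $K_\sigma$ is homeomorphic to the space of initial segments of $(\{\xi\colon\sigma^\frown\xi\in\Sigma\},\prec)$. This is a separable compact ordered space, so it is hereditarily Lindel\"of. Hence each closed subset of $K_\sigma$ is the intersection of a decreasing sequence of clopen subsets of $K_\sigma$.

Let $\Sigma\cup\{\infty\}$ be the one-point compactification of the discrete space $\Sigma$. Our space is the closed subspace
$$X=(K\times\{\infty\})\cup\bigcup_{\sigma\in\Sigma}(K_\sigma\times\{\sigma\})$$
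of $K\times(\Sigma\cup\{\infty\})$. The algebra $\Clop(X)$ has cardinality $\aleph_1$, and it is generated by the sets
$$a_x=\{(p,\tau)\in X\colon x\in p\}\quad(x\in L),\qquad d_\sigma=K_\sigma\times\{\sigma\}\quad(\sigma\in\Sigma).$$
For $\sigma\in\Sigma$ of length $n$, the definition of $K_\sigma$ gives:
\begin{enumerate}
\item[(a)] if $x\notin L_\sigma$, then $a_x$ contains $d_\sigma$ or is disjoint from it;
\item[(b)] if $x,x'\in L_\sigma$ and $x(n)\ne x'(n)$, then $a_x\cap d_\sigma\ne a_{x'}\cap d_\sigma$.
\end{enumerate}

\begin{prop}\label{notsub1}
$\Clop(X)$ is not a subinterval algebra.
\end{prop}

\begin{proof}
Suppose that $h\colon\Clop(X)\to\Int(M)$ is an embedding. Write each $h(d_\sigma)$ and each $h(a_x)$ as a finite union of half-open intervals. If $h(d_\sigma)$ contains no endpoint of an interval of $h(a_x)$, then $h(a_x\cap d_\sigma)$ is the union of some of the intervals of $h(d_\sigma)$. For fixed $\sigma$ there are only finitely many such unions. So by (b) there is a finite set $\varphi(\sigma)\subseteq\omega_1$ which contains $x(|\sigma|)$ for all such $x\in L_\sigma$.

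The sets $h(d_\sigma)$ are pairwise disjoint, so only finitely many of them contain an endpoint of a given $h(a_x)$. Thus, for every $x\in L$,
$$x(n)\in\varphi(x\res n)\quad\text{for almost all }n.$$
Let $C$ be the club of all $\gamma<\omega_1$ such that $\varphi(\sigma)\subseteq\gamma$ for every $\sigma\in\Sigma\cap\gamma^{<\omega}$, and let $\delta\in S$ be a limit point of $C$. Choose $n_0$ with $\eta_\delta(n)\in\varphi(\eta_\delta\res n)$ for all $n\ge n_0$, and then $\gamma\in C\cap\delta$ with $\eta_\delta\res n_0\in\gamma^{<\omega}$. By induction $\eta_\delta(n)<\gamma$ for all $n$, a contradiction.
\end{proof}

\begin{prop}\label{retr1}
Every nonempty closed set $F\subseteq X$ is a retract of $X$.
\end{prop}

\begin{proof}
For $\sigma\in\Sigma$ let $F_\sigma=\{p\colon(p,\sigma)\in F\}$. If $F_\sigma\neq\emptyset$, use Theorem \ref{rubin} to choose a retraction $q_\sigma\colon K_\sigma\to F_\sigma$, and fix a decreasing sequence of clopen subsets $O_{\sigma,m}$ of $K_\sigma$ with intersection $F_\sigma$. If $F_\sigma=\emptyset$, let all $O_{\sigma,m}$ be empty.

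Let $x=\eta_\delta\in L$ and $\sigma=x\res n$. If $F_\sigma\ne\emptyset$, consider the set of those $p\in K_\sigma$ for which $x$ belongs to exactly one of $p$ and $q_\sigma(p)$. It is compact and disjoint from $F_\sigma$. So in every case there is $f_\delta(n)\in\omega$ such that
$$x\in p\iff x\in q_\sigma(p)\qquad\text{for all }p\in O_{\sigma,f_\delta(n)}.$$
Let $g$ be given by domination for the family $\langle f_\delta\colon\delta\in S\rangle$. Define $r\colon X\to X$ by
$$r(p,\tau)=\begin{cases}(q_\tau(p),\tau)&\text{if }\tau\in\Sigma\text{ and }p\in O_{\tau,g(\tau)},\\ (p,\infty)&\text{otherwise.}\end{cases}$$
The map $r$ is continuous on each $d_\sigma$, and $r^{-1}(d_\sigma)=O_{\sigma,g(\sigma)}\times\{\sigma\}$ is clopen. For $x=\eta_\delta$, the sets $r^{-1}(a_x)$ and $a_x$ agree on $K\times\{\infty\}$. They agree on $d_\sigma$ if $x\notin L_\sigma$, by (a), and also if $\sigma=x\res n$ and $f_\delta(n)\le g(\sigma)$. Only finitely many $\sigma$ remain, so $r^{-1}(a_x)$ is clopen. Hence $r$ is a retraction of $X$ onto $F\cup K'$, where $K'=K\times\{\infty\}$.

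If $F$ meets $K'$, retract $K'$ onto $F\cap K'$ by Theorem \ref{rubin}. Otherwise map $K'$ to a single point of $F$. Together with the identity on the closed set $F$, this gives a retraction of $F\cup K'$ onto $F$.
\end{proof}

This proves Theorem \ref{caseone}.

\begin{rem}\label{remb}
If $\mathfrak b>\aleph_1$, the same two arguments apply to the separable space $K\times(\omega+1)$, where $K$ is now the space of initial segments of a set of $\aleph_1$ reals. We do not claim this as new; compare Rubin's examples in \cite{Ru}.
\end{rem}

\section{Guessing on sets which are not dominated.}

We now prepare the proof of Theorem \ref{casetwo}. Its hypothesis will be used only through the following lemma.

\begin{lem}\label{guess}
Let $\langle I_\alpha\colon\alpha<\omega_1\rangle$ be a continuous increasing chain of nonempty countable sets with union $I$. If $S\subseteq\Lambda$ is not dominated, then there are finite sets $P_\delta(n),Q_\delta(n)\subseteq I_\delta$, for $\delta\in S$ and $n\in\omega$, such that:
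\begin{enumerate}
\item[(a)] each element of $I_\delta$ belongs to $P_\delta(n)$ for almost all $n$;
\item[(b)] for every $G\colon I\to I$ with countable range there are uncountably many $\delta\in S$ such that $G[P_\delta(n)]\subseteq Q_\delta(n)$ for infinitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\langle f_\delta\colon\delta\in S\rangle$ witness that $S$ is not dominated. For every $g\colon\omega_1^{<\omega}\to\omega$ there are uncountably many $\delta\in S$ with $f_\delta(n)>g(\eta_\delta\res n)$ for infinitely many $n$. Indeed, if all such $\delta$ were among $\delta_0,\delta_1,\dots\in S$, then $\sigma\mapsto g(\sigma)+\sum_{k\le|\sigma|}f_{\delta_k}(|\sigma|)$ would dominate the whole family.

Fix surjections $e_\alpha\colon\omega\to I_\alpha$ and $b_\delta\colon\omega\to\delta$. For $\sigma\in\omega_1^{<\omega}$ let $P(\sigma)=\{e_{\sigma(i)}(j)\colon i,j<|\sigma|\}$, and put
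$$P_\delta(n)=P(\eta_\delta\res n),\qquad Q_\delta(n)=\{e_{b_\delta(i)}(j)\colon i<n,\ j<f_\delta(n)\}.$$
Clause (a) holds because the chain is continuous. Given $G$, choose $\alpha$ with $G[I]\subseteq I_\alpha$, and let $g(\sigma)$ be the least $m$ such that $G[P(\sigma)]\subseteq\{e_\alpha(j)\colon j<m\}$. If $\delta>\alpha$, then $G[P_\delta(n)]\subseteq Q_\delta(n)$ for every sufficiently large $n$ with $f_\delta(n)>g(\eta_\delta\res n)$. This gives (b).
\end{proof}

Lemma \ref{guess} only guesses functions with countable range. To apply it to an uncountable set, we need a countable subset which is already large in a suitable sense. An Aronszajn tree provides such a notion of largeness.

\medskip

Fix an Aronszajn tree $T\subseteq\omega^{<\omega_1}$, closed under initial segments, such that every $t\in T$ has extensions in $T$ of all greater countable heights and all its \emph{children} $t^\frown k$ $(k\in\omega)$ belong to $T$. Write $|t|$ for the height of $t$ and $T_\alpha$ for the $\alpha$-th level. Let $Y=T\setminus\{\emptyset\}$. The sets $Y_{<\alpha}$, $Y_{\le\alpha}$ and $Y_{>\alpha}$ consist of the points of $Y$ of the indicated heights. For $s\in T$ and $A\subseteq Y$ put
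$$C(s)=\{y\in Y\colon s\subsetneq y\},\qquad T(A)=\{s\in T\colon A\cap C(s)\text{ is uncountable}\}.$$
We call $C(s)$ the \emph{cone} above $s$. The set $T(A)$ is closed under initial segments. Since the levels of $T$ are countable, each of its elements has extensions in $T(A)$ of all greater countable heights.

\begin{defn}
A set $A\subseteq Y$ is \emph{narrow} if, for every $\xi<\omega_1$, it meets only finitely many of the cones $C(s)$ with $s\in T_\xi$.
\end{defn}

\begin{lem}\label{wide}
Let $A\subseteq Y$ and $s\in T(A)$. There is $t\in C(s)$ of limit height such that $A\cap Y_{<|t|}\cap C(t\res\xi)$ is not narrow for any $\xi<|t|$.
\end{lem}

\begin{proof}
No uncountable set $B$ is narrow. Otherwise, take an ultrafilter on $B$ containing all cocountable subsets of $B$. It contains $B\cap C(u)$ for exactly one $u$ in each level, and these nodes form an uncountable branch of $T$.

So for each $u\in T(A)$ we can fix a countable set $A_u\subseteq A\cap C(u)$ which is not narrow. Choose $\alpha\in\Lambda$ above $|s|$ such that $A_u\subseteq Y_{<\alpha}$ whenever $u\in T(A)$ and $|u|<\alpha$. Any $t\in T(A)\cap T_\alpha$ extending $s$ is as required.
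\end{proof}

\section{A locally compact topology on an Aronszajn tree.}

In this section and the next we assume that no stationary subset of $\Lambda$ is dominated. We shall define a locally compact topology on $Y$ in which every closed set is, above some level, a union of cones. At the same time we arrange that $Y_{\le\xi}$ can be retracted away, for each $\xi$. For this we attach to every $y\in T_{\xi+1}$ a compact open set $D_y$, its \emph{block}, and we require small neighbourhoods of higher points not to split these blocks.

The two aims compete: a low point can be put into a small neighbourhood of a high point only if the blocks containing it are attached to the right cones. We reconcile them by means of closed sets called \emph{rows}. Every uncountable set will meet many rows, and the pieces of each row will be placed in blocks according to a pattern fixed in advance.

\subsection*{The conditions}

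A product of $\aleph_1$ countable discrete spaces is separable. So we can fix functions $c_k\in\prod_{\xi<\omega_1}T_\xi$, for $k\in\omega$, such that every choice of nodes from finitely many distinct levels is realized by some $c_k$.

Partition $\Lambda$ into stationary sets $S_*$ and $S_{t,k}$, where $t\in Y$ has limit height and $k\in\omega$. By moving bounded parts into $S_*$, we may assume that $\min S_{t,k}>|t|$.

An \emph{index} is a pair $\rho=(\delta,H)$, where $\delta\in\Lambda\setminus S_*$ and $H$ is a finite subset of $[\delta,\omega_1)$. Let $\delta\in S_{t,k}$. If $H=\emptyset$, the \emph{stage} of $\rho$ is $\delta$ and its \emph{node} is $t$. Otherwise its stage is $\max H+1$ and its node is $c_k(\max H)$. Thus the indices of stage $\xi+1$ are the pairs $(\delta,H\cup\{\xi\})$ such that $(\delta,H)$ has stage at most $\xi$.

At stage $\beta$, for $1\le\beta<\omega_1$, we shall define a locally compact Hausdorff topology on $Y_{\le\beta}$ in which the earlier spaces $Y_{\le\alpha}$ are open subspaces. We shall also define:
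\begin{itemize}
\item sets $V_y(m)$ $(m\in\omega)$ and $U_y$, for $y\in T_\beta$;
\item a row $R_\rho=\bigcup_{m\in\omega}R_\rho(m)$, with \emph{pieces} $R_\rho(m)$, for each index $\rho$ of stage $\beta$;
\item if $\beta$ is a successor, blocks $D_y\subseteq Y_{\le\beta}$, for $y\in T_\beta$.
\end{itemize}

\begin{defn}
Let $s\in T_\xi$. A set $W\subseteq Y$ is \emph{$s$-saturated} if $W\cap Y_{>\xi}\subseteq C(s)$ and $W\cap Y_{\le\xi+1}$ is a union of blocks $D_y$ with $y$ a child of $s$.
\end{defn}

The blocks of a given level will be pairwise disjoint. So the $s$-saturated sets are closed under unions and differences. Moreover, if $s\ne s'$ have the same height, then every $s$-saturated set is disjoint from every $s'$-saturated set.

Let $\mathcal J_\beta$ be the countable family of all finite unions of sets $U_y$ with $|y|<\beta$ and rows of stage less than $\beta$. Define $\mathcal J_\beta^+$ in the same way, but allowing also the row $R_{\beta,\emptyset}$ when $\beta\in\Lambda\setminus S_*$. At stage $\beta$ we shall secure the following.

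\begin{enumerate}
\item For $y\in T_\beta$, the sets $V_y(m)\subseteq Y_{<\beta}\cup\{y\}$ form a decreasing base of compact open neighbourhoods of $y$. Each of them meets $T_\alpha$ whenever $1\le\alpha\le\beta$. If $\xi+1<\beta$, almost all of them are $y\res\xi$-saturated.
\item $U_y$ is one of the sets $V_y(m)$. The sets $U_y$, $y\in T_\beta$, are pairwise disjoint, and each member of $\mathcal J^+_\beta$ meets only finitely many of them. If $\xi+1<\beta$, then $U_y$ is $y\res\xi$-saturated for almost all $y\in T_\beta$.
\item The rows of stage at most $\beta$ are closed in $Y_{\le\beta}$, and any two of them with different indices have compact intersection.
\item Let $\rho$ have stage $\beta$ and node $t$. The pieces of $R_\rho$ are pairwise disjoint compact open sets, possibly empty. If $\xi<|t|$, almost all of them are $t\res\xi$-saturated. Every point of $R_\rho\cap Y_{>|t|}$ is a child of $t$.
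\item Let $\beta=\xi+1$. The blocks $D_y$, $y\in T_\beta$, are pairwise disjoint compact open sets, form a locally finite family in $Y_{\le\beta}$, and satisfy $D_y\cap T_\beta=\{y\}$. Each row of stage $\beta$ is a union of sets $U_y$ with $y\in T_\beta$. Every $s\in T_\xi$ has infinitely many children $y$ which lie in no row of stage $\beta$, and $D_y=U_y$ for all such $y$.
\item Let $\beta=\xi+1$, let $(\delta,H)$ have stage at most $\xi$, and let $\delta\in S_{t,k}$. Then, for almost all $m$, the set $R_{\delta,H}(m)\cup R_{\delta,H\cup\{\xi\}}(m)$ is the block of a child of $c_k(\xi)$.
\end{enumerate}

A row is closed and its pieces are disjoint and open, so a compact set meets only finitely many of its pieces. We shall use the next lemma both during and after the construction.

\begin{lem}\label{narrow}
Compact sets and rows are narrow.
\end{lem}

\begin{proof}
Fix $\xi$. By (1), every point $y$ has a neighbourhood meeting at most one cone $C(s)$ with $s\in T_\xi$. Namely, take $V_y(0)$ if $|y|\le\xi+1$, and a $y\res\xi$-saturated neighbourhood otherwise. So compact sets are narrow. The statement for rows follows from this and (4).
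\end{proof}

We regard a member $J$ of $\mathcal J_\beta$ as given by the finite list of points and indices which produces it. A \emph{requirement} is a triple $(\gamma,N,J)$, where $\gamma<\omega_1$, $N$ is a finite subset of $T$, and $J$ is such a list. A set \emph{satisfies} this requirement if it is a compact open subset of $Y_{<\gamma}$, is disjoint from $J$, and is $s$-saturated for every $s\in N$. The sets satisfying a given requirement are closed under finite unions, including the empty union.

Let $I_\beta$ consist of the root $\emptyset$, the points of $Y_{<\beta}$, and the requirements $(\gamma,N,J)$ such that $\gamma<\beta$, the nodes in $N$ have height less than $\beta$, and $J$ lists a member of $\mathcal J_\beta$. These sets form a continuous chain, which is defined before the construction starts. If $\delta\in\Lambda$, the sets satisfying a requirement from $I_\delta$ are determined before stage $\delta$. Applying Lemma \ref{guess} to $S_*$ and to each $S_{t,k}$, we obtain sets $P_\delta(n)$ and $Q_\delta(n)$ for all $\delta\in\Lambda$.

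\subsection*{Adding a level}

At stage $1$, make $T_1$ discrete and let $V_y(m)=U_y=D_y=\{y\}$. At a stage $\beta>1$, the space $Y_{<\beta}$ is the union of the earlier spaces, taken as open subspaces. For each $y\in T_\beta$ we shall choose compact open subsets $W_y(n)$ $(n\in\omega)$ of $Y_{<\beta}$ such that:
\begin{enumerate}
\item[(i)] each member of $\mathcal J^+_\beta$ is disjoint from $W_y(n)$ for almost all $n$;
\item[(ii)] if $\xi+1<\beta$, then $W_y(n)$ is $y\res\xi$-saturated for almost all $n$;
\item[(iii)] if $y\ne y'$, there is $m$ such that $W_y(n)\cap W_{y'}(n')=\emptyset$ for all $n,n'\ge m$;
\item[(iv)] if $1\le\alpha<\beta$, then $W_y(n)$ meets $T_\alpha$ for almost all $n$.
\end{enumerate}
Given these sets, we take
$$V_y(m)=\{y\}\cup\bigcup_{n\ge m}W_y(n)\qquad(m\in\omega)$$
as a neighbourhood base at $y$. Each $V_y(m)$ is compact. By (i) and (iii), the space $Y_{\le\beta}$ is Hausdorff and no point of $T_\beta$ is in the closure of a member of $\mathcal J_\beta^+$. Condition (1) follows from (ii) and (iv).

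To obtain (2), enumerate $T_\beta$ as $\{y_j\colon j\in\omega\}$ without repetitions, $\mathcal J^+_\beta$ as $\{J^j\colon j\in\omega\}$, and $\{\xi\colon\xi+1<\beta\}$ as $\{\xi_j\colon j\in\omega\}$. Let $U_{y_j}$ be a set $V_{y_j}(m)$ which, for all $i<j$, is $y_j\res\xi_i$-saturated and disjoint from $U_{y_i}\cup J^i$.

It remains to choose the sets $W_y(n)$, the new rows and the blocks.

\subsection*{Successor stages}

Let $\beta=\xi+1$ with $\xi\ge1$. Choose distinct points $z(y,n)\in T_\xi$, for $y\in T_\beta$ and $n\in\omega$, as follows. If $\xi=\zeta+1$, let $z(y,n)$ be a child of $y\res\zeta$ which lies in no row of stage $\xi$; this is possible by (5). If $\xi$ is a limit, let $z(y,n)$ extend $y\res\eta_\xi(n)$; this is possible because each node of smaller height has infinitely many extensions in $T_\xi$. Put $W_y(n)=U_{z(y,n)}$.

Clauses (i) and (iii) follow from (2) and (5) at stage $\xi$, and (iv) follows from (1). For (ii), let $\zeta<\xi$. Then $z(y,n)\res\zeta=y\res\zeta$ for almost all $n$. If $\zeta+1<\xi$, apply (2). If $\zeta+1=\xi$, then $W_y(n)$ is the block of a child of $y\res\zeta$, by (5). This defines the topology of $Y_{\le\beta}$ and the sets $U_y$. By (2), the family $\{U_y\colon y\in T_\beta\}$ is locally finite in $Y_{\le\beta}$.

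For every index $\rho=(\delta,H)$ of stage at most $\xi$, with $\delta\in S_{t,k}$, and every $m\in\omega$, choose a child $y(\rho,m)$ of $c_k(\xi)$. There are only countably many choices to make. We make them all distinct, and we leave infinitely many children of each node unused. Put
$$R_{\delta,H\cup\{\xi\}}(m)=U_{y(\rho,m)}.$$
The new rows are closed and pairwise disjoint. An old row is still closed, and it meets only finitely many $U_y$ with $y\in T_\beta$. This gives (3), and (4) follows from (2).

Finally, enumerate the indices of stage at most $\xi$ without repetitions as $\rho_0,\rho_1,\dots$ (the list may be finite or empty), and enumerate $Y_{<\beta}$ as $z_0,z_1,\dots$. The row $R_{\rho_j}$ has compact intersection with
$$\bigcup_{y\in T_\beta}U_y\ \cup\ \bigcup_{i<j}(R_{\rho_i}\cup U_{z_i}).$$
So there is $m_j$ such that $R_{\rho_j}(m)$ misses this set for all $m\ge m_j$. Put $D_y=U_y\cup R_{\rho_j}(m)$ if $y=y(\rho_j,m)$ and $m\ge m_j$, and put $D_y=U_y$ for all other $y\in T_\beta$. The blocks are pairwise disjoint, and each $U_{z_i}$ meets only finitely many of them. Hence (5) and (6) hold.

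\subsection*{Limit stages}

Let $\beta=\delta\in\Lambda$. Choose an increasing sequence $\langle J_j\colon j\in\omega\rangle$ cofinal in $\mathcal J_\delta$.

Consider any $t\in Y$ of limit height at most $\delta$. Put $\gamma_j=\min\{|t|,\eta_\delta(j)\}$. Choose an increasing sequence of finite sets $E^t_j$ with union $|t|$, such that $\xi+1<\gamma_j$ for all $\xi\in E^t_j$. This gives requirements
$$i^t_\delta(j)=\bigl(\gamma_j,\ \{t\res\xi\colon\xi\in E^t_j\},\ J_j\bigr)\in I_\delta.$$
Let $j(n)$ be the largest $j\le n$ with $i^t_\delta(j)\in P_\delta(n)$. By Lemma \ref{guess}(a), $j(n)$ is defined for almost all $n$ and tends to infinity. Since $Q_\delta(n)$ is finite, we can choose a set $Z^t_\delta(n)$ which satisfies $i^t_\delta(j(n))$ and contains every point of $Q_\delta(n)$ that belongs to some set satisfying $i^t_\delta(j(n))$. If $j(n)$ is undefined, let $Z^t_\delta(n)=\emptyset$. Then:
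\begin{enumerate}
\item[($*$)] The sets $Z^t_\delta(n)$ are compact open subsets of $Y_{<|t|}$. Each member of $\mathcal J_\delta$, and hence each compact subset of $Y_{<\delta}$, misses almost all of them. If $\xi<|t|$, almost all of them are $t\res\xi$-saturated.
\end{enumerate}

If $\delta\in S_{t,k}$, define the new row by
$$R_{\delta,\emptyset}(n)=Z^t_\delta(n)\setminus\bigcup_{l<n}Z^t_\delta(l).$$
By ($*$), it is closed in $Y_{<\delta}$ and has compact intersection with each earlier row. Given $\xi<|t|$, the finitely many sets $Z^t_\delta(l)$ which are not $t\res\xi$-saturated miss almost all $Z^t_\delta(n)$. Hence almost all pieces of the row are $t\res\xi$-saturated, and (4) holds. Let $J_n^+=J_n\cup R_{\delta,\emptyset}$ in this case, and let $J_n^+=J_n$ if $\delta\in S_*$.

Now let $y\in T_\delta$ and $n\in\omega$. The set $J_n^+$ is closed in $Y_{<\delta}$, and it is narrow by Lemma \ref{narrow}. So some extension $z$ of $y\res\eta_\delta(n)$ of height $\eta_\delta(n)+2$ lies outside $J_n^+$. By (1), we can choose a set $W'_y(n)$ of the form $V_z(m)$ which misses $J^+_n$ and is $y\res\xi$-saturated for all $\xi\in E_n^y$. Put
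$$W_y(n)=\begin{cases}W'_y(n)\cup Z^y_\delta(n)&\text{if }\delta\in S_*,\\ W'_y(n)&\text{otherwise.}\end{cases}$$
Clauses (i), (ii) and (iv) follow from ($*$), (1) and the choice of $W'_y(n)$. Clause (iii) follows from (ii), since distinct points of $T_\delta$ have distinct restrictions to some $\xi<\delta$. By (i), all rows remain closed in $Y_{\le\delta}$, so (3) holds.

\medskip

This completes the construction. We give $Y$ the topology in which all $Y_{\le\beta}$ are open subspaces. It is locally compact, Hausdorff and zero-dimensional, and all rows are closed in it. The effect of the guessing is recorded in the following lemma.

\begin{lem}\label{hit}
Let $A\subseteq Y$ be countable, and let $S$ be $S_*$ or one of the sets $S_{t,k}$. Uncountably many $\delta\in S$ have the following property. Whenever $u\in Y$ has limit height at most $\delta$ and, for almost all $j$, some set satisfying $i^u_\delta(j)$ meets $A$, the set $A$ meets $Z^u_\delta(n)$ for infinitely many $n$.
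\end{lem}

\begin{proof}
If $i$ is a requirement and some set satisfying $i$ meets $A$, let $G(i)$ be a point of $A$ in such a set. Let $G(i)=\emptyset$ for all other $i\in\bigcup_\beta I_\beta$. The range of $G$ is countable. Take any $\delta\in S$ given by Lemma \ref{guess}(b), and let $u$ be as in the statement. For every sufficiently large $n$ with $G[P_\delta(n)]\subseteq Q_\delta(n)$, the point $G(i^u_\delta(j(n)))$ lies in $A\cap Q_\delta(n)$ and in a set satisfying $i^u_\delta(j(n))$. So it belongs to $Z^u_\delta(n)$.
\end{proof}

\section{Closed sets and retractions.}

Let $X=Y\cup\{\infty\}$ be the one-point compactification of $Y$. We show that $\Clop(X)$ is the algebra required in Theorem \ref{casetwo}. By (1), $T_\alpha$ is the set of isolated points of $Y\setminus Y_{<\alpha}$, for $1\le\alpha<\omega_1$. So $\Clop(X)$ is thin-tall. It is generated by the sets $V_y(m)$, and has cardinality $\aleph_1$.

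We first show that every uncountable set meets many rows.

\begin{lem}\label{rows}
Let $A\subseteq Y$, $s\in T(A)$ and $k\in\omega$. There is $t\in C(s)$ of limit height such that, for uncountably many $\delta\in S_{t,k}$, the set $A$ meets infinitely many pieces of $R_{\delta,\emptyset}$.
\end{lem}

\begin{proof}
Take $t$ from Lemma \ref{wide} and let $A'=A\cap Y_{<|t|}$. Let $\delta\in S_{t,k}$. Since $\delta>|t|$, for almost all $j$ the requirement $i^t_\delta(j)$ has the form $(|t|,\{t\res\xi\colon\xi\in E\},J)$. Choose $\zeta<|t|$ above all elements of $E$. As $J$ is narrow, there is $z\in A'\cap C(t\res\zeta)$ outside $J$. As $J$ is closed, (1) shows that $V_z(m)$ satisfies the requirement for large $m$.

By Lemma \ref{hit}, there are uncountably many $\delta\in S_{t,k}$ such that $A'$ meets $Z^t_\delta(n)$ for infinitely many $n$. For such $\delta$, ($*$) shows that $A'\cap R_{\delta,\emptyset}$ is not contained in finitely many pieces.
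\end{proof}

The next lemma is the main step.

\begin{lem}\label{dense}
For every uncountable $A\subseteq Y$ there is $t\in T(A)$ such that $C(t)\setminus\overline A$ is countable.
\end{lem}

\begin{proof}
For each $s\in T(A)$ and $k\in\omega$, fix a node $t(s,k)$ and a countably infinite set $\Gamma(s,k)\subseteq S_{t(s,k),k}$ of ordinals as in Lemma \ref{rows}. Choose $\alpha\in\Lambda$ such that $\Gamma(s,k)\subseteq\alpha$ whenever $|s|<\alpha$. Fix $t\in T(A)\cap T_\alpha$ and let $A'=A\cap Y_{<\alpha}$.

\begin{claim}
Let $\delta\in\Lambda$ and $u\in T_\delta\cap C(t)$. For almost all $j$, some set satisfying $i^u_\delta(j)$ meets $A'$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $\delta>\alpha$, for almost all $j$ the requirement has the form $(\gamma,\{u\res\xi\colon\xi\in E\},J)$, where $\gamma\ge\alpha$ and $\xi+1<\gamma$ for all $\xi\in E$. Let $E_0=E\cap\alpha$ and $E_1=E\setminus\alpha$. Choose $s\subsetneq t$ of height greater than all elements of $E_0$, and choose $k$ such that
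$$c_k(\xi)=u\res\xi\quad\text{for all }\xi\in E_1.$$
As $\Gamma(s,k)$ is infinite, there is $\varepsilon\in\Gamma(s,k)$ such that no index of the form $(\varepsilon,H)$ occurs in the list $J$. Since $\varepsilon<\alpha$, the pair $(\varepsilon,H)$ is an index for every $H\subseteq E_1$. Put
$$W(m)=\bigcup_{H\subseteq E_1}R_{\varepsilon,H}(m).$$
This is a compact open subset of $Y_{<\gamma}$. It meets $A'$ for infinitely many $m$, because $R_{\varepsilon,\emptyset}(m)$ does. By (3), each $R_{\varepsilon,H}$ has compact intersection with $J$, so $W(m)$ misses $J$ for almost all $m$. It remains to show, for $\xi\in E$, that $W(m)$ is $u\res\xi$-saturated for almost all $m$.

Suppose first that $H\subseteq E_1$ has an element greater than $\xi$. The node of $(\varepsilon,H)$ is $c_k(\max H)=u\res\max H$. So by (4) almost all pieces of $R_{\varepsilon,H}$ are $u\res\xi$-saturated. For the other sets $H$ there are two cases.

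\medskip
\textbf{Case 1:} $\xi\in E_0$. Only $H=\emptyset$ is left. The node of $(\varepsilon,\emptyset)$ is $t(s,k)$, which properly extends $u\res\xi$. So (4) applies again.

\medskip
\textbf{Case 2:} $\xi\in E_1$. The remaining sets come in pairs $H$ and $H\cup\{\xi\}$, with $H\subseteq E_1\cap\xi$. By (6), for almost all $m$ the set $R_{\varepsilon,H}(m)\cup R_{\varepsilon,H\cup\{\xi\}}(m)$ is the block of a child of $c_k(\xi)=u\res\xi$. So it is $u\res\xi$-saturated.
\end{proof}

Apply Lemma \ref{hit} to $A'$ and $S_*$. By the claim, there is $\delta\in S_*$ above $\alpha$ such that, for every $u\in T_\delta\cap C(t)$, the set $A'$ meets $Z^u_\delta(n)\subseteq W_u(n)$ for infinitely many $n$. Thus $T_\delta\cap C(t)\subseteq\overline A$.

Now let $y\in C(t)$ have height greater than $\delta$. By (1), almost all $V_y(m)$ are $t$-saturated and meet $T_\delta$, so they meet $T_\delta\cap C(t)$. Hence $y\in\overline A$. Therefore $C(t)\setminus\overline A\subseteq Y_{<\delta}$.
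\end{proof}

\begin{lem}\label{closed}
For every closed $F\subseteq Y$ there is $\xi<\omega_1$ such that $F\cap Y_{>\xi}$ is a union of cones $C(s)$ with $s\in T_\xi$.
\end{lem}

\begin{proof}
Call $t\in T$ \emph{full} if $C(t)\setminus F$ is countable, and let $M$ be the antichain of minimal full nodes. Every full node extends a member of $M$. So, by Lemma \ref{dense}, every uncountable subset of $F$ has uncountable intersection with $C(t)$ for some $t\in M$.

It follows that $F\setminus\bigcup_{t\in M}C(t)$ is countable. It also follows that $M$ is countable, as one sees by choosing a point of $F$ in each of the disjoint cones $C(t)$, $t\in M$. Hence $F$ differs from $\bigcup_{t\in M}C(t)$ by a countable set. Any $\xi$ above the heights of all elements of this set and of $M$ will do.
\end{proof}

\begin{prop}\label{retr2}
Every nonempty closed set $F\subseteq X$ is a retract of $X$.
\end{prop}

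\begin{proof}
Since $F$ is a retract of $F\cup\{\infty\}$, we may assume that $\infty\in F$. Let $\xi$ be given by Lemma \ref{closed} for $F\cap Y$, and let $F'=F\cup Y_{>\xi}$. This set is closed in $X$.

By (1), the cones $C(s)$, $s\in T_\xi$, partition $Y_{>\xi}$ into relatively open sets. So $(F'\setminus F)\cup\{\infty\}$ is closed. Mapping this set to $\infty$ and fixing the points of $F$ gives a retraction of $F'$ onto $F$. It remains to retract $X$ onto $F'$.

By (5), the union of the blocks $D_y$, $y\in T_{\xi+1}$, is closed in the countable space $Y_{\le\xi+1}$. So these blocks can be completed to a partition $\mathcal O$ of $Y_{\le\xi+1}$ into compact open sets. Every compact open $W\subseteq Y$ has the following property:
\begin{enumerate}
\item[($\dagger$)] for almost all $O\in\mathcal O$, either $O\cap W=\emptyset$, or $O$ is one of these blocks and $O\subseteq W$.
\end{enumerate}
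Indeed, ($\dagger$) is preserved by finite unions. It holds for subsets of a single member of $\mathcal O$, and for $s$-saturated sets with $s\in T_\xi$. By (1), the compact open sets of these two kinds form a base of $Y$.

Define $r\colon X\to F'$ to be the identity outside $Y_{\le\xi+1}$. If $O\in\mathcal O$ meets $F'$, let $r\res O$ be a retraction of $O$ onto $O\cap F'$; one exists because $\Clop(O)$ is countable. Map all other members of $\mathcal O$ to $\infty$. Then $r$ fixes the points of $F'$.

Each block $D_y$ in $\mathcal O$ contains the point $y\in F'$, so it is mapped into itself. Hence, for a compact open $W\subseteq Y$, property ($\dagger$) shows that $r^{-1}(W)$ agrees with $W$ outside finitely many members of $\mathcal O$. On each of those $r$ is continuous. So $r^{-1}(W)$ is clopen in $X$, and $r$ is continuous.
\end{proof}

The last step is a known fact about thin-tall algebras. We include a short argument.

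\begin{prop}\label{notsub2}
$\Clop(X)$ is not a subinterval algebra.
\end{prop}

\begin{proof}
Suppose that $h\colon\Clop(X)\to\Int(M)$ is an embedding. Choose a point of $h(\{a\})$ for each $a\in T_1$, and use these points to transfer the order of $M$ to $T_1$. Then $W\cap T_1$ is a finite union of convex subsets of $T_1$, for every clopen $W$.

Call a subset of $T_1$ \emph{small} if its closure in $Y$ is compact. For $a\in T_1$, let $a^+$ be the union of all small intervals $[a,b]$, and let $a^-$ be the union of all small intervals $[b,a]$. There are only countably many sets $[a,b]$, $a^+$ and $a^-$. So there is $\alpha<\omega_1$ such that the small ones among them have their closures in $Y_{<\alpha}$.

Let $B$ be a small convex set and $a\in B$. The set $\{b\in B\colon b\ge a\}$ either equals $a^+$ or is contained in a small interval $[a,b]$, and similarly on the left. So $\overline B\subseteq Y_{<\alpha}$. Since $T_1$ is dense in $Y$, every compact open subset of $Y$ is contained in $Y_{<\alpha}$. This is absurd.
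\end{proof}

Propositions \ref{retr2} and \ref{notsub2} prove Theorem \ref{casetwo}. Together with Theorem \ref{caseone}, this proves Theorem \ref{main}.

\section{Open Problems}

The two halves of the proof give quite different algebras, and it is natural to ask which of their further properties can be obtained in ZFC. The algebra of Section 5 is $\sigma$-centered, whereas that of Section 2 fails the countable chain condition.

\begin{prob}
Is there, in ZFC, a $\sigma$-centered retractive algebra which is not a subinterval algebra?
\end{prob}

By Remark \ref{remb} and Theorem \ref{casetwo}, the only remaining case is that $\mathfrak b=\aleph_1$ and some stationary set is dominated. A positive answer to the next problem would settle it.

\begin{prob}
Does $\mathfrak b=\aleph_1$ imply that there is a retractive thin-tall algebra?
\end{prob}

Finally, Theorem \ref{rubin} suggests a hereditary form of Rotman's conjecture.

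\begin{prob}
Is there, in ZFC, a Boolean algebra all of whose subalgebras are retractive and which is not a subinterval algebra?
\end{prob}

\end{document}
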